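\documentclass[rmp,aps,amsfonts]{revtex4}
\usepackage{amsmath,amssymb}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\dd{{\rm d}}
\numberwithin{equation}{section}

\begin{document}

\title{On the Full Statistics of Quantum Fluctuations in the Inflationary Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The variance of the inflationary curvature perturbation grows by a fixed amount $\gamma_2$ for each $e$-fold of wavenumber. I compute the corresponding rate $\gamma_n$ for {\it every} cumulant, at tree level and in the decoupling limit, for an inflaton with an arbitrary kinetic term $P(X)$. Previously the general answer was known through $n=3$. I prove that the sum of all tree diagrams converges, uniformly in the width of the band, and reduce its growth rate to one explicit integral. The resulting rate function for large fluctuations has an exact symmetry fixed by the de Sitter entropy. If sound is subluminal, it also lies between two optimal, model-independent bounds, which determine the exponent governing eternal inflation to about $15\%$ at any sound speed. The plan is:\\

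\noindent PART I. {\bf The Rolling Background}\\
PART II. {\bf Quantum Generation of All Cumulants}\\
PART III. {\bf How Rare Are Large Fluctuations?}
\end{abstract}

\maketitle
\tableofcontents

\section{INTRODUCTION}

\subsection{Beyond the Bell Curve}

Watch one point of an inflating universe. Mode after mode leaves the horizon, and each shifts the moment at which inflation will end there. The standard quantum calculation, as presented in Baumann's lecture \cite{Baumann}, gives the variance of the accumulated shift. It finds $\langle\delta\phi^2\rangle\sim H^2\ln(k_f/k_i)$, or for the curvature perturbation
\beq
\label{old}
\langle\zeta^2\rangle\simeq\gamma_2\,\ln\frac{k_f}{k_i}\,,\qquad
\gamma_2=\Delta_S^2=\frac{V}{24\pi^2\epsilon M_{\rm pl}^4}\,.
\eeq
A variance describes typical regions. If the inflaton interacts, it says little about the rare regions where inflation lasts much longer than average. For those we need all the cumulants, $\langle\zeta^n\rangle_c\simeq\gamma_n\ln(k_f/k_i)$.

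For a general kinetic term, $\gamma_2$ was found by Garriga and Mukhanov \cite{GM}. The higher $\gamma_n$ are the coefficients of the Kramers--Moyal equation that extends stochastic inflation beyond Gaussian noise \cite{RS,CGP1}. Cohen, Green and Premkumar \cite{CGP1} obtained $\gamma_3$ by integrating the bispectrum over all triangles, and noticed that every $\gamma_n$ matters for the onset of eternal inflation. They later argued that the tail is governed by a large-deviation saddle point \cite{CGP2}. Celoria {\it et al.}~\cite{Celoria} showed that tails of this kind are obtained by summing tree diagrams, and solved the resulting partial differential equation numerically for the interaction $\dot\zeta^4$. Recently Green, Gupta and Premkumar \cite{GGP} bounded the tail in DBI inflation using a WKB wavefunction. To my knowledge, neither the general $\gamma_n$ with $n\ge4$ nor their sum has been found.

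This paper gives both. Theorem 1 replaces (\ref{old}) by the full generating function. Theorem 2 describes that function far from the Gaussian regime.

\subsection{Disclaimer}

I work in the decoupling limit, where the metric is de Sitter and the couplings are constant, so the spectral tilt is neglected. I keep all tree diagrams and no loops. This is the leading order in the small amplitude $\gamma_2$ at fixed shape of $P(X)$. Within this setting both theorems are proved, starting from the standard in-in Feynman rules. Theorem 2 concerns the analytic continuation of the sum of trees. Reading it as a statement about probabilities requires, as in any semiclassical calculation, that no other saddle point dominates. I do not prove that.

Several ideas are borrowed. The passage from tree diagrams to a classical problem in imaginary time follows Refs.~\cite{BG,Celoria}. The first integral that solves this problem is the one familiar from steady spherical accretion \cite{Michel}. Using a stationary saddle to find a growth rate has close relatives in large-charge conformal field theory \cite{Badel} and in the theory of current fluctuations \cite{BoD}.

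\section{THE ROLLING BACKGROUND}

\subsection{Action and Parameters}

Consider
\beq
S=\int\dd^4x\sqrt{-g}\,\bigl[P(X)-V(\phi)\bigr]\,,\qquad X=\tfrac12g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi\,,
\eeq
on the spacetime $\dd s^2=\dd t^2-a^2\dd{\bf x}^2$, $a=e^{Ht}$, with constant slope $V'$. The field can roll steadily, with $3HP_X(X_0)\dot\phi_0=-V'$ and $X_0=\dot\phi_0^2/2$. Expanding about this solution gives the decoupling limit of the effective theory of inflation \cite{EFT}, with arbitrary constant coefficients for all the operators $(\delta g^{00})^n$.

The model enters through one function and one number. The function is
\beq
h(Y)\equiv\frac{P_X(X_0Y)}{P_X(X_0)}=1+\sum_{j\ge1}h_j\,(Y-1)^j\,,\qquad Y\equiv\frac{X}{X_0}\,.
\eeq
A canonical field has $h\equiv1$. In general the sound speed $c$ is given by $c^{-2}=1+2h_1$. The number is the growth per $e$-fold of the de Sitter entropy $S_{\rm dS}=8\pi^2M_{\rm pl}^2/H^2$,
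\beq
\boxed{\;\sigma\equiv\frac{\dd S_{\rm dS}}{\dd N}=\frac{16\pi^2\epsilon M_{\rm pl}^2}{H^2}=\frac{16\pi^2X_0P_X(X_0)}{H^4}\;}\,.
\eeq
I assume that $\sigma>0$, that $c^2>0$ and that $h$ is analytic near $Y=1$. The amplitude of the power spectrum is $\gamma_2=2/(c\sigma)$ \cite{GM}, which is (\ref{old}) when $c=1$. From now on $H\equiv1$.

\subsection{The Time Delay in a Band}

Write $\phi=\dot\phi_0\,(t-\zeta)$. Once $\zeta$ has frozen, the field reaches any given value with a delay of $\zeta$ $e$-folds \cite{GuthPi}. The late-time value of $\zeta$ is therefore the curvature perturbation, with no nonlinear correction in this limit. Up to a total derivative the Lagrangian is
\beq
\label{lag}
{\cal L}=\frac{\sigma}{16\pi^2}\left[\int_1^Yh(Y')\,\dd Y'+2\dot\zeta\right],\qquad
Y=(1-\dot\zeta)^2-\frac{(\nabla_x\zeta)^2}{a^2}\,.
\eeq

To select a band of wavenumbers, take any smooth radial function $\chi$ with unit integral, supported in the unit ball of $\mathbb R^3$. Put $\chi_k({\bf x})=k^3\chi(k{\bf x})$ and
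\beq
\zeta_L\equiv\int\dd^3x\,(\chi_{k_f}-\chi_{k_i})\,\zeta(t\to\infty,{\bf x})\,,\qquad L\equiv\ln\frac{k_f}{k_i}>0\,.
\eeq
The object of this paper is the generating function of its tree-level cumulants in the Bunch--Davies vacuum,
\beq
\label{W}
W_L(q)\equiv\sum_{n\ge2}\frac{q^n}{n!}\,\langle\zeta_L^n\rangle_c^{\rm tree}\,.
\eeq

\subsection{Large Delays -- Qualitative Treatment}

How does a region acquire a delay proportional to $L$? All scales are equivalent, so we expect each $e$-fold to contribute the same amount $\alpha$. The profile is then $\zeta\simeq-\alpha\ln|{\bf x}|$, and the inflaton at its center rolls at a constant fraction
\beq
\mu\equiv1-\alpha
\eeq
of its usual speed. An observer at the center sees a steady, spherical flow. Such a flow can be found exactly, however nonlinear the Lagrangian. The next section turns this picture into a proof.

\section{QUANTUM GENERATION OF ALL CUMULANTS}

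\subsection{The Result}

For $\mu$ near $1$ and $0\le\theta\le\pi/2$, let $Y(\theta,\mu)$ be the root near $1$ of
\beq
\label{curve}
\boxed{\;Y=\mu^2\cos^2\theta+\frac{\sin^2\theta}{h(Y)^2}\;}\,.
\eeq
At $Y=\mu=1$ the $Y$-derivative of the difference of the two sides is $\cos^2\theta+c^{-2}\sin^2\theta>0$. The root is therefore unique, and analytic in $\mu^2$ and $\cos^2\theta$. Define
\beq
\label{main}
\boxed{\;q(\mu)=\frac\sigma2\left[1-\mu+\frac{2\mu}{\pi}J(\mu)\right],\qquad
J(\mu)=\int_0^{\pi/2}\bigl[h\bigl(Y(\theta,\mu)\bigr)-1\bigr]\tan^2\theta\,\dd\theta\;}\,.
\eeq
The integrand is regular, because $Y=1$ where $\cos\theta=0$. We will see that $q'(1)=-c\sigma/2\ne0$, so we may define an analytic function $\Psi$ near $q=0$ by
\beq
\label{Psi}
\Psi(0)=0\,,\qquad\Psi'\bigl(q(\mu)\bigr)=1-\mu\,.
\eeq

\noindent{\bf Theorem 1.} {\it There are constants $r,C>0$, depending only on $h$ and $\chi$, with the following property. For every $L>0$ and every complex $q$ with $\gamma_2|q|\le r$, the series (\ref{W}) converges and}
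\beq
\label{thm}
\boxed{\;\bigl|W_L(q)-L\,\Psi(q)\bigr|\le C\gamma_2|q|^2\;}\,.
\eeq
{\it In particular $\langle\zeta_L^n\rangle_c^{\rm tree}=\gamma_nL+{\cal O}(1)$ for every $n\ge2$, where $\gamma_n=\Psi^{(n)}(0)$ does not depend on the window $\chi$.}\\

For $h\equiv1$ we have $J=0$ and $\Psi=q^2/\sigma$, which is (\ref{old}). It is useful to begin the proof with the free field.

\subsection{Warm-Up: The Free Field}

{\sl Feynman Rules}. I use the Schwinger--Keldysh rules \cite{CWX}. The weight is $\exp(iS[\zeta_+]-iS[\zeta_-])$, and the two branches are joined at conformal time $\tau=0$. Vertices are read off from the Lagrangian, also for derivative couplings, and derivatives act on the full contour-ordered propagator. The total derivative dropped in (\ref{lag}) cancels between the branches.

The vacuum prescription lets us rotate both branches to the imaginary axis \cite{BG}. Put $\tau=iz$, with $z>0$ on the $+$ branch and $z<0$ on the $-$ branch. Also put ${\bf x}=c\,{\bf y}$. This multiplies $k_i$ and $k_f$ by a common factor, which I absorb. The two branches now form one copy of $\mathbb R^4$, with points $\xi=(z,{\bf y})$ and radius $R=|\xi|$. The end of inflation is the hyperplane $z=0$. Below $\nabla$ acts on ${\bf y}$, and $\Delta=\partial_z^2+\nabla^2$.\\

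{\sl Propagator}. The Bunch--Davies modes $(1+ik\tau)e^{-ik\tau}/\sqrt{2k^3}$ give the contour-ordered propagator $G/Z$, where
\beq
G_k(z,z')=\frac{(1-kz_<)(1+kz_>)}{2k^3}\,e^{-k|z-z'|}\,,\qquad Z\equiv\frac{c\sigma}{8\pi^2}=\frac1{4\pi^2\gamma_2}\,.
\eeq
The numerator equals $1+k|z-z'|-k^2zz'$. In position space this gives
\beq
\label{G}
G(\xi,\xi')=\Lambda(\xi-\xi')-zz'D(\xi-\xi')\,,\qquad\Lambda=-\frac{\ln R}{4\pi^2}\,,\qquad D=\frac1{4\pi^2R^2}\,.
\eeq
An additive constant in $\Lambda$ drops out, since each end of a propagator is either differentiated or smeared with a function of zero mean. We will need
\beq
\label{ids}
\partial_z\Lambda=-zD\,,\qquad\Delta D=-\delta^{(4)}\,,\qquad(\Delta-2z^{-1}\partial_z)\,G=z^2\delta^{(4)}(\xi-\xi')\,.
\eeq

{\sl Response to a Point Source}. A source of strength $q$ at the origin produces $\zeta=q\Lambda/Z=-\gamma_2q\ln R$. Between the radii $1/k_f$ and $1/k_i$ this field drops by $\gamma_2qL$, which is the logarithm in (\ref{old}). We now repeat this computation in the nonlinear theory.

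\subsection{The Interacting Field}

\subsubsection{Action for the Perturbation}

Introduce the variables
\beq
U\equiv(w,{\bf e})\,,\qquad w\equiv z^{-1}\partial_z\zeta\,,\qquad{\bf e}\equiv\nabla\zeta\,.
\eeq
Then $\dot\zeta=-z^2w$ and $Y-1=z^2(2w+z^2w^2+{\bf e}^2/c^2)$. The exponent of the weight becomes
\beq
\label{action}
iS[\zeta_+]-iS[\zeta_-]=Z\int\dd^4\xi\left[\frac{(\partial_z\zeta)^2+(\nabla\zeta)^2}{2z^2}+{\cal V}\right],\qquad
{\cal V}=\frac{c^2}{2z^4}\int_1^Y(h-1)\,\dd Y'-\frac{1-c^2}{2}\,w^2\,.
\eeq
The integral in ${\cal V}$ starts at order $(Y-1)^2$. Hence ${\cal V}$ is a power series in $z^2$, $w$ and ${\bf e}$ with {\it no singularity at $z=0$}. It is at least cubic in $U$, because $2c^2h_1=1-c^2$. Set
\beq
M\equiv\frac{\partial{\cal V}}{\partial w}\,,\qquad{\bf N}\equiv\frac{\partial{\cal V}}{\partial{\bf e}}=\frac{h-1}{z^2}\,{\bf e}\,.
\eeq
If $z,{\bf e},w$ are given scaling dimensions $-1,1,2$, then $M$ and ${\bf N}$ have dimensions $2$ and $3$.

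\subsubsection{Summing the Trees}

Differentiating $W_L$ singles out one external leg of each tree. Thus
\beq
\label{Wprime}
W_L'(q)=\int\dd^3y\,(\chi_{k_f}-\chi_{k_i})\,\zeta(0,{\bf y})\,,
\eeq
where $\zeta$ now denotes the sum of all rooted trees. Removing the vertex next to the root gives the recursion
\beq
\label{rec}
\zeta(\xi)=\frac qZ\int\dd^3y'\,G(\xi;0,{\bf y}')\,(\chi_{k_f}-\chi_{k_i})
+\int\dd^4\xi'\left[\frac{\partial_{z'}G}{z'}\,M+\nabla'G\cdot{\bf N}\right].
\eeq
By (\ref{G}) and (\ref{ids}),
\beq
\frac{\partial_{z'}G}{z'}=-D+z\,\partial_zD\,,\qquad\nabla'G=-\nabla\Lambda+zz'\nabla D\,.
\eeq
Applying $z^{-1}\partial_z$ and $\nabla$ to (\ref{rec}) therefore yields a closed equation for $U$,
\beq
\label{fixed}
\boxed{\;U=\frac qZ\,(U_{k_f}-U_{k_i})+T(U)\;}\,.
\eeq
Here $U_k$ is the point-source field $U_\infty\equiv(-D,\nabla\Lambda)$, smeared in ${\bf y}$ with $\chi_k$. The components of $T$ are convolutions on $\mathbb R^4$:
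\begin{align}
T_w&=\partial_z^2D*M+\nabla_iD*N_i+\nabla_i\partial_zD*(zN_i)\,,\label{Tw}\\
T_{\bf e}&=-\nabla D*M+z\,\bigl(\nabla\partial_zD*M\bigr)-\nabla\nabla_i\Lambda*N_i+z\,\bigl(\nabla\nabla_iD*(zN_i)\bigr)\,.\label{Te}
\end{align}

\subsubsection{Convergence}

We measure fields one scale at a time. Let $A=\{\frac12\le R\le2\}$, and let $C^{1/2}(A)$ be the H\"older space of exponent $\frac12$. Call a positive function $\omega(s)$ {\it admissible} if $\omega(s')/\omega(s)\le\max(s'/s,s/s')^{1/2}$ for all $s,s'>0$. Define
\beq
\|f\|_{d,\omega}\equiv\sup_{s>0}\frac{s^d}{\omega(s)}\,\|f(s\,\cdot)\|_{C^{1/2}(A)}\,,\qquad
\|U\|_\omega\equiv\|w\|_{2,\omega}+\|{\bf e}\|_{1,\omega}\,.
\eeq
I write $\|U\|$ when $\omega\equiv1$. The other admissible weight we need is
\beq
\omega_L(s)\equiv(k_fs)^{-1/2}+(k_is)^{1/2}\,,
\eeq
which is small in the interior of a wide band. The following estimates are proved in Appendix A.\\

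\noindent{\bf Lemma.} {\it (a) The map $T$ is analytic on a ball around $0$ in the norm $\|\cdot\|$. On that ball, for every admissible $\omega$,}
\beq
\|T(U)-T(U')\|_\omega\le C\,\bigl(\|U\|+\|U'\|\bigr)\,\|U-U'\|_\omega\,.
\eeq
{\it (b) The sources obey $\|U_\infty\|\le C$, $\|U_{k_f}-U_{k_i}\|\le C$ and $\|U_{k_f}-U_{k_i}-U_\infty\|_{\omega_L}\le C$. The radius of the ball and the constants depend only on $h$ and $\chi$.}\\

Recall that $q/Z=4\pi^2\gamma_2q$. For $\gamma_2|q|\le r$, with $r$ small and independent of $L$, the right side of (\ref{fixed}) is a contraction of a small ball. Its fixed point $U$ is analytic in $q$, and its Taylor coefficients are the rooted trees. This proves that (\ref{W}) converges.

The same argument gives a unique small solution $U_*$ of the point-source equation
\beq
\label{point}
U_*=\frac qZ\,U_\infty+T(U_*)\,.
\eeq
Subtract (\ref{point}) from (\ref{fixed}) and use the Lemma with $\omega=\omega_L$. The norm $\|U-U_*\|_{\omega_L}$ is finite because $\omega_L$ is bounded below, and for small $r$ it is at most $C\gamma_2|q|+\frac12\|U-U_*\|_{\omega_L}$. Letting $C$ change from line to line, we get
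\beq
\label{close}
\|U-U_*\|_{\omega_L}\le C\gamma_2|q|\,.
\eeq
Inside the band, the sum of trees has forgotten the window.

\subsubsection{The Self-Similar Solution}

We now find $U_*$. It suffices to take $q$ real, since everything is analytic in $q$.

By the way the kernels were constructed, $(zw_*,{\bf e}_*)$ is the gradient of a function $\zeta_*$ on $\mathbb R^4\setminus\{0\}$. By the last identity in (\ref{ids}), $\zeta_*$ solves the field equation of (\ref{action}) for $z\neq0$, in the sense of distributions. By uniqueness, $U_*$ shares the symmetries of $U_\infty$, namely dilatations, rotations of ${\bf y}$ and the reflection $z\to-z$. So $\zeta_*(s\xi)-\zeta_*(\xi)=-\alpha\ln s$ for some number $\alpha$, and
\beq
\label{alpha}
y\,e_{*y}(0,y)=-\alpha\,,
\eeq
where $y=|{\bf y}|$ and $e_y$ is the radial component of ${\bf e}$.

For $z>0$ return to the coordinate $x=cy$, and put $\rho=x/z$ and $\mu=1-\alpha$. The symmetries imply
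\beq
\Phi\equiv-\ln z-\zeta_*=-\mu\ln z+\psi(\rho)\,,\qquad Y=(\mu+\rho\psi')^2+\psi'^2\,.
\eeq
In the coordinates $(z,{\bf x})$, the field equation of (\ref{lag}) says that the current $j_a=z^{-2}h\,\partial_a\Phi+z^{-3}\delta_{az}$ has no divergence. Its components are
\beq
z^3j_z=1-h\,(\mu+\rho\psi')\,,\qquad z^3j_x=h\,\psi'\,.
\eeq
Apply the divergence theorem to the truncated cone $\{1<z<2,\ x<\rho z\}$. The fluxes through the two caps cancel, because $j$ is homogeneous of degree $-3$. The flux through the side must then vanish, so $j_x=\rho j_z$. This gives
\beq
\label{first}
\psi'=\frac{\rho\,(h^{-1}-\mu)}{1+\rho^2}\,,\qquad\mu+\rho\psi'=\frac{\mu+\rho^2h^{-1}}{1+\rho^2}\,.
\eeq
Squaring and adding, $Y=(\mu^2+\rho^2h^{-2})/(1+\rho^2)$. With $\rho=\tan\theta$ this is (\ref{curve}).

Since $Y$ is analytic in $\cos^2\theta$ and equals $1$ at $z=0$, equation (\ref{first}) also shows that $U_*$ is smooth away from the origin.

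\subsubsection{Gauss's Law}

It remains to relate $\mu$ to the source strength. Apply $\Delta$ to the $w$-component of (\ref{point}), using (\ref{Tw}) and (\ref{ids}). Dropping the stars,
\beq
\Delta w+\partial_z^2M+\nabla\cdot{\bf N}+\partial_z\nabla\cdot(z{\bf N})=\frac qZ\,\delta^{(4)}(\xi)\,.
\eeq
This holds on all of $\mathbb R^4$. Indeed $M$ and ${\bf N}$ are locally in $L^p$ for $1<p<4/3$, so the convolutions in (\ref{Tw}) are functions and hide no contact term at the origin.

Integrate over the cylinder $\{|{\bf y}|<y,\ z\in\mathbb R\}$. The fluxes through its ends fall off like $|z|^{-3}$, and we are left with
\beq
\frac qZ=4\pi y^2\int_{-\infty}^\infty\dd z\,(\partial_yw+N_y)
=4\pi y^2\int_{-\infty}^\infty\frac{\dd z}{z^2}\,\bigl[h\,e_y(z,y)-e_y(0,y)\bigr]\,.
\eeq
In the second step I used $\partial_yw=z^{-1}\partial_z[e_y(z,y)-e_y(0,y)]$, integrated by parts, and inserted $N_y=(h-1)e_y/z^2$.

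Now $y\,e_y=-\rho\psi'$ and $|\dd z|/z^2=\dd\rho/(cy)$. With (\ref{first}),
\beq
\frac qZ=\frac{8\pi}{c}\int_0^\infty\dd\rho\left[\frac{\rho^2(\mu h-1)}{1+\rho^2}+1-\mu\right]
=\frac{8\pi}{c}\left[\frac\pi2\,(1-\mu)+\mu J(\mu)\right].
\eeq
Since $Z=c\sigma/8\pi^2$, this is (\ref{main}). At lowest order $\alpha=\gamma_2q$, so $q'(1)=-c\sigma/2$ as promised. By the definition (\ref{Psi}), $\alpha=\Psi'(q)$.

\subsubsection{Back to the Finite Band}

Let $Q(y)$ be the integral of $\chi_{k_f}-\chi_{k_i}$ over the ball of radius $y$. This function is bounded, is ${\cal O}(k_f^3y^3)$ for $y<1/k_f$, and vanishes for $y>1/k_i$. Therefore $\int|Q|\,\omega_L\,\dd y/y\le C$. Frullani's integral gives $\int Q\,\dd y/y=L$ exactly.

Integrate (\ref{Wprime}) by parts and use (\ref{close}) and (\ref{alpha}):
\beq
W_L'(q)=-\int_0^\infty Q\,e_y(0,y)\,\dd y
=\int_0^\infty Q\,\bigl[\alpha+{\cal O}(\gamma_2|q|\,\omega_L)\bigr]\frac{\dd y}{y}
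=L\,\Psi'(q)+{\cal O}(\gamma_2|q|)\,.
\eeq
Integrating in $q$ gives (\ref{thm}). The statement about each cumulant follows from Cauchy's estimate. This proves Theorem 1. \hfill$\square$

\subsection{Explicit Cumulants}

{\sl General Formula}. Put $m=\mu^2-1$ and $u=Y-1$. Equation (\ref{curve}) reads
\beq
m=u\,(1+\rho^2b^2)\,,\qquad b(u)^2\equiv\frac{1+u-h(1+u)^{-2}}{u}\,,\qquad b(0)=\frac1c\,.
\eeq
Let $K_j(b)=\int_0^\infty\rho^2(1+\rho^2)^{-1}(1+b^2\rho^2)^{-j}\dd\rho$. Lagrange inversion gives all the coefficients of $J=\sum_jJ_jm^j$:
\beq
\label{Jj}
\boxed{\;J_j=\frac1{j!}\,\frac{\dd^{j-1}}{\dd u^{j-1}}\Bigl[h'(1+u)\,K_j\bigl(b(u)\bigr)\Bigr]_{u=0}\,,\qquad
\sum_{j\ge1}K_j(b)\,t^{j-1}=\frac{\pi}{2b\,(b+\sqrt{1-t})}\;}\,.
\eeq
No integral remains to be done, at any order. The first three coefficients are
\begin{align}
\frac{J_1}\pi&=\frac{1-c}4\,,\qquad\qquad\frac{J_2}\pi=\frac{c^3h_2}{16}+\frac{3(1-c)^3(3+c)}{128\,c}\,,\\
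\frac{J_3}\pi&=\frac{c^3h_3}{32}-\frac{3c^5h_2^2}{64}+\frac{9c(1-c^2)^2h_2}{256}
+\frac{(1-c)^4(13+52c-122c^2-108c^3-27c^4)}{4096\,c^3}\,.
\end{align}
Inserting them in (\ref{main}) and inverting the series, $1-\mu=\gamma_2q+\frac12\gamma_3q^2+\frac16\gamma_4q^3+\dots$, we find
\begin{align}
\frac{\gamma_3}{\gamma_2^2}&=-\frac{3(1-c^2)(3+c^2)}{8c^2}-c^2h_2\,,\label{g3}\\
\frac{\gamma_4}{\gamma_2^3}&=\frac{3(1-c^2)(175-5c^2-115c^4+9c^6)}{128\,c^4}
+\frac38\,(27-14c^2+3c^4)\,h_2-\frac32\,c^4h_2^2+3c^2h_3\,.\label{g4}
\end{align}
Equation (\ref{g4}) is the complete tree-level trispectrum, contact plus exchange, integrated over all shapes. Appendix B checks these formulas against Ref.~\cite{CGP1} and against individual diagrams.\\

{\sl DBI Inflation}. For the DBI action \cite{ST}, $h(Y)=c/\sqrt{1-\beta^2Y}$ with $\beta^2=1-c^2$. Equation (\ref{curve}) is then linear in $h^{-2}$, and $J$ is an elliptic integral,
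\beq
\label{DBI}
J(\mu)=\int_0^{\pi/2}\left[\sqrt{\frac{1-\beta^2\cos^2\theta}{1-\beta^2\mu^2\cos^2\theta}}-1\right]\tan^2\theta\,\dd\theta\,.
\eeq
With $s=c^{-2}-1$, the first cumulants are $\gamma_3=-\frac32s\,\gamma_2^2$ and $\gamma_4=\frac38s\,(23s+4)\,\gamma_2^3$.

\section{HOW RARE ARE LARGE FLUCTUATIONS?}

\subsection{A Symmetry and Two Optimal Bounds}

In the saddle-point approximation, a delay $\zeta_L=(1-\mu)L$ has probability $e^{-LI(\mu)}$, where $I$ is the Legendre transform of $\Psi$:
\beq
\label{I}
I(\mu)\equiv(1-\mu)\,q(\mu)-\Psi\bigl(q(\mu)\bigr)=\int_\mu^1q(\mu')\,\dd\mu'\,.
\eeq
The value $\mu=0$ describes a field that stands still, and $\mu<0$ a field that climbs the potential. To get that far we need $P(X)$ on the whole interval $0\le X\le X_0$. The sound speed at $X=X_0Y$ is $(1+2Yh'/h)^{-1/2}$, so stable, subluminal propagation there means
\beq
\label{causal}
h>0\,,\qquad h'\ge0\qquad\text{for }0\le Y\le1\,.
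\eeq

\noindent{\bf Theorem 2.} {\it Let $h$ be real-analytic on $[0,1]$ and satisfy (\ref{causal}).}
\begin{enumerate}
\item[(i)] {\it The function $q(\mu)$ is analytic on $[-1,1]$, with $q'<0$. Hence $\Psi$ continues analytically to a strictly convex function on $0\le q\le\sigma$.}
\item[(ii)] {\it For $|\mu|\le1$,}
\beq
\label{GC}
\boxed{\;I(-\mu)-I(\mu)=\sigma\mu\;}\,.
\eeq
\item[(iii)] {\it For $|\mu|\le1$,}
\beq
\label{bounds}
\boxed{\;\frac\sigma\pi\left[\frac{2+\mu^2}{3}\sqrt{1-\mu^2}-\mu\arccos\mu\right]\le I(\mu)\le\frac\sigma4\,(1-\mu)^2\;}\,.
\eeq
{\it The canonical field attains the upper bound. In DBI inflation $I/\sigma$ tends to the lower bound as $c\to0$.}
\end{enumerate}

{\sl Analyticity}. The function $Y-\sin^2\theta/h(Y)^2$ has derivative at least $1$ on $[0,1]$. Since $h\le1$, it is at most $\mu^2\cos^2\theta$ at $Y=\mu^2$ and at least $\mu^2\cos^2\theta$ at $Y=1$. So (\ref{curve}) has a unique root in $[\mu^2,1]$, analytic in $\mu^2$ and $\cos^2\theta$. It follows that $J$ is even and analytic on $[-1,1]$.\\

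{\sl Proof of (ii)}. Since $J$ is even, $q(\mu)+q(-\mu)=\sigma$. Integrate from $0$ to $\mu$.\\

{\sl Proof of (iii)}. Inserting $Y\le1$ in (\ref{curve}) gives a lower bound on $h$, so that
\beq
\frac{\sin\theta}{\sqrt{1-\mu^2\cos^2\theta}}\le h\le1\,.
\eeq
Hence $J_{\min}\le J\le0$, where the substitution $t=\cos\theta$ evaluates
\beq
\label{Jmin}
J_{\min}\equiv\int_0^{\pi/2}\left[\frac{\sin\theta}{\sqrt{1-\mu^2\cos^2\theta}}-1\right]\tan^2\theta\,\dd\theta
=\frac\pi2-\sqrt{1-\mu^2}-\frac{\arcsin\mu}{\mu}\,.
\eeq
For $0\le\mu\le1$ this means
\beq
q_{\min}(\mu)\equiv\frac\sigma\pi\left[\arccos\mu-\mu\sqrt{1-\mu^2}\right]\le q(\mu)\le\frac\sigma2\,(1-\mu)\,.
\eeq
Integration gives (\ref{bounds}) for $\mu\ge0$. Both bounding functions obey (\ref{GC}), which covers $\mu<0$. Finally, (\ref{DBI}) tends to (\ref{Jmin}) as $\beta\to1$, by dominated convergence.\\

{\sl Proof of (i)}. We know that $q'(\pm1)=-c\sigma/2$, and the case $h\equiv1$ is immediate. Let $|\mu|<1$, and let $h$ be nonconstant and therefore strictly increasing. By (\ref{curve}),
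\beq
\rho^2=\frac{Y-\mu^2}{h^{-2}-Y}
\eeq
increases from $0$ to $\infty$ as $h$ runs from $h(\mu^2)$ to $1$. Use $h$ as the integration variable. Since $\tan^2\theta\,\dd\theta=\dd(\rho-\arctan\rho)$ and $h-1={\cal O}(\rho^{-2})$, integration by parts gives
\beq
J=-\int_{h(\mu^2)}^1(\rho-\arctan\rho)\,\dd h\,.
\eeq
The integrand vanishes at the lower limit. Differentiating at fixed $h$, we obtain
\beq
\label{qprime}
-\frac2\sigma\,q'(\mu)=1+\frac2\pi\int_{h(\mu^2)}^1f\,\dd h\,,\qquad
f(h,Y)\equiv\frac{1-2\mu^2h^2}{1-\mu^2h^2}\,\rho-\arctan\rho\,.
\eeq
If $\mu^2\le\frac12$, then $f>-\pi/2$ and the right side is positive.

If $\mu^2>\frac12$, treat $Y\in[\mu^2,1]$ as an independent variable at fixed $h\in(0,1)$. Then $\rho$ increases with $Y$, while
\beq
\frac{\partial f}{\partial\rho}=\frac{h^2\,(Y-2\mu^2)}{1-\mu^2h^2}<0\,.
\eeq
So $f(h,1)\le f(h,Y)\le0$, and the right side of (\ref{qprime}) is at least $1+\frac2\pi\int_0^1f(h,1)\,\dd h$. This last expression is what the same steps give for $J_{\min}$, which is the case $Y\equiv1$, $0<h<1$. It therefore equals $-2q_{\min}'/\sigma=\frac4\pi\sqrt{1-\mu^2}>0$.

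Thus $q$ maps $[-1,1]$ onto $[0,\sigma]$ with an analytic inverse, and $\Psi''=-1/q'>0$. \hfill$\square$\\

Equation (\ref{GC}) has the form of the Gallavotti--Cohen symmetry \cite{GC}. Climbing the potential is less likely than descending at the same speed by the factor $e^{-\Delta S_{\rm dS}}$, whatever the kinetic term. This is consistent with Tolley and Wyman's finding that the Hawking--Moss exponent survives non-canonical kinetic terms \cite{TW}. It also explains the coefficient in (\ref{old}): the only parabola with minimum $I(1)=0$ that obeys (\ref{GC}) has $\gamma_2=2/\sigma$. The upper bound in (\ref{bounds}) has the same form as the dissipation bound known for classical Markov processes \cite{Gingrich}. Here it comes from subluminal sound.

\subsection{The Exponent of Eternal Inflation}

The probability that a region is still inflating after $N$ $e$-folds falls like $e^{-NI(0)}$, while its volume grows like $e^{3N}$. The usual criterion for eternal inflation is therefore $I(0)<3$ \cite{Creminelli,CGP1}.

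The exponent $I(0)$ can be written as a single integral. From (\ref{main}) and (\ref{I}),
\beq
I(0)=\frac\sigma4+\frac{\sigma}{2\pi}\int_0^{\pi/2}\dd\theta\,\tan^2\theta\int_0^1(h-1)\,\dd\mu^2\,.
\eeq
Let $n=\sin\theta$, and define $v(n)$ by $v\,h(v^2)=n$, so that $Y=v^2$ at $\mu=0$. At fixed $\theta$, equation (\ref{curve}) gives $\cos^2\theta\,\dd\mu^2=\dd Y-n^2\,\dd(h^{-2})$. The inner integral is then $F(n)/\cos^2\theta$, with
\beq
F(n)=\int_{v^2}^1h\,\dd Y+2nv-n^2-1\,,\qquad F'(n)=2(v-n)\,,\qquad F(1)=F'(1)=0\,.
\eeq
One integration by parts, together with (\ref{bounds}), gives
\beq
\label{eternal}
\boxed{\;I(0)=\frac\sigma4-\frac{\sigma}{3\pi}\int_0^1\frac{n^3\,[v(n)-n]}{(1-n^2)^{3/2}}\,\dd n\,,\qquad
\frac{2\sigma}{3\pi}\le I(0)\le\frac\sigma4\;}\,.
\eeq
Two lessons follow.
\begin{enumerate}
\item The entropy production fixes the exponent.\\
The ratio of the two bounds is $8/3\pi\simeq0.85$. By contrast, the Gaussian estimate $1/(2\gamma_2)=c\sigma/4$ is too small by a factor of order $1/c$ when $c\ll1$.
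\item The exponent cannot change sign.\\
Keeping only $\gamma_2$ and $\gamma_3$ can make it negative. Taken literally, this would imply eternal inflation at the observed amplitude, and Ref.~\cite{CGP1} read it as a breakdown of the expansion. Under (\ref{causal}), the full sum obeys $I(0)\ge4/(3\pi\gamma_2)$, which exceeds $10^8$ for $\gamma_2\simeq2\times10^{-9}$.
\end{enumerate}
At the threshold itself $\sigma$ is of order ten, and loops need not be small. Equation (\ref{eternal}) gives only the leading semiclassical exponent there.

\subsection{Final Remarks}

The logarithm in the variance (\ref{old}) is the linear response of de Sitter space to a point source. The nonlinear response can be found just as explicitly, and it contains the growth rate of every tree-level cumulant. Three questions remain open: the one-loop correction to $\Psi$, the effect of slowly varying couplings, and whether another saddle overtakes the self-similar one far out on the tail.

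\appendix

\section{Proof of the Lemma}

{\sl Convolutions}. The kernels in (\ref{Tw}) and (\ref{Te}) are of the types $\partial^2D$, $\partial D$ and $\partial^2\Lambda$. They are homogeneous of degree $\ell-4$, with $\ell=0,1,2$ respectively. I claim that for any such kernel $K$ and any admissible $\omega$,
\beq
\label{conv}
\|K*f\|_{d-\ell,\omega}\le C\,\|f\|_{d,\omega}\qquad\text{if}\quad\ell+1\le d\le3\,,
\eeq
with $C$ independent of $\omega$.

Admissibility is preserved by rescaling. It is therefore enough to bound $K*f$ in $C^{1/2}(A)$ when $\omega(1)=1$ and $\|f\|_{d,\omega}=1$. With a fixed smooth cutoff, split $f=f_1+f_2$, where $f_1$ is supported in $\frac18\le R\le8$ and $f_2$ vanishes for $\frac14\le R\le4$.

The H\"older norm of $f_1$ is bounded. So is that of $K*f_1$. For $\ell=1,2$ this holds because $K$ is locally integrable. For $\ell=0$ it is the Schauder estimate, which says that the second derivatives of the Newtonian potential of a compactly supported $C^{1/2}$ function are locally bounded in $C^{1/2}$ by its norm (\cite{GT}, Chapter 4).

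For $f_2$ the kernel is evaluated away from its singularity, and $|f_2|\le CR^{-d}\max(R,R^{-1})^{1/2}$. On $A$, both $K*f_2$ and its gradient are bounded by a constant times
\beq
\int_0^{1/4}R^{3-d-1/2}\,\dd R+\int_4^\infty R^{\ell-4}\,R^{3-d+1/2}\,\dd R\,.
\eeq
The first integral is finite because $d\le3$, and the second because $d\ge\ell+1$. This proves (\ref{conv}).\\

{\sl Part (a)}. The functions $M$, ${\bf N}$ and $z{\bf N}$ have dimensions $2$, $3$ and $2$. The pairs $(\ell,d)$ that occur are $(0,2)$, $(1,3)$, $(0,2)$ in (\ref{Tw}), and $(1,2)$, $(0,2)$, $(2,3)$, $(0,2)$ in (\ref{Te}). All satisfy the condition in (\ref{conv}). Multiplication by $z$ lowers $d$ by one. Hence $T$ is a bounded linear function of $(M,{\bf N})$:
\beq
\|T\|_\omega\le C\,\bigl(\|M\|_{2,\omega}+\|{\bf N}\|_{3,\omega}\bigr)\,.
\eeq
After rescaling to $A$, the quantities $s^2M$ and $s^3{\bf N}$ are fixed convergent power series in $s^2w$ and $s{\bf e}$. These series do not depend on $s$, and they start at second order. Since $C^{1/2}(A)$ is a Banach algebra, they define analytic maps on a small ball, with Lipschitz constant at most $C(\|U\|+\|U'\|)$. Dividing by $\omega(s)$ and taking the supremum over $s$ proves (a).\\

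{\sl Part (b)}. The field $U_\infty$ is smooth and homogeneous, so $\|U_\infty\|$ is finite. The spatial Fourier transforms of the components of $U_1$ are
\beq
-\frac{\hat\chi(p)}{2p}\,e^{-p|z|}\qquad\text{and}\qquad i{\bf p}\,\frac{\hat\chi(p)}{2p^3}\,(1+p|z|)\,e^{-p|z|}\,.
\eeq
Since $\hat\chi$ decays rapidly, $U_1$ is bounded and Lipschitz on $\mathbb R^4$. For $R\ge2$, the mean value theorem shows that $U_1-U_\infty$ and its gradient decay faster than $U_\infty$ and its gradient by at least one power of $R$.

Call $s^2\|w(s\,\cdot)\|_{C^{1/2}(A)}+s\|{\bf e}(s\,\cdot)\|_{C^{1/2}(A)}$ the size of $U$ at scale $s$. By the two facts above and scaling, the size of $U_k$ is at most $C\min(1,ks)$, and that of $U_k-U_\infty$ is at most $C\min(1,1/ks)$. Both remaining claims follow from $\min(1,t)\le t^{1/2}$. \hfill$\square$

\section{Independent Checks}

{\sl The Integrated Bispectrum}. Ref.~\cite{CGP1} writes the power spectrum as $\Delta_\zeta/k^3$, so that $\Delta_\zeta=2\pi^2\gamma_2$. With the second cubic coupling switched off, its equation (2.18) reads
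\beq
\gamma_3=\frac{\Delta_\zeta^2}{32\pi^4}\left(1-\frac1{c^2}\right)(9+3c^2)\,.
\eeq
This was obtained by integration in momentum space. It agrees with (\ref{g3}) at $h_2=0$, for every $c$. I check the terms in $h_2$ and $h_3$ directly, at $c=1$, without using (\ref{curve}).\\

{\sl Contact Diagrams}. These equal $Z\int{\cal V}$ evaluated on the free solution $\zeta=-\alpha\ln R$, with $\alpha=\gamma_2q$. On that solution $Y-1=(\alpha^2-2\alpha)\cos^2\theta$. The averages of $\cos^2\theta$, $\cos^4\theta$ and $\cos^6\theta$ over the three-sphere are $\frac14$, $\frac18$ and $\frac5{64}$. The contribution to $\Psi$ is
\beq
\frac1{\gamma_2}\left[\frac{h_2}{48}(\alpha^2-2\alpha)^3+\frac{h_3}{128}(\alpha^2-2\alpha)^4+\dots\right].
\eeq
This gives $\gamma_3=-h_2\gamma_2^2$, and contributes $(6h_2+3h_3)\gamma_2^3$ to $\gamma_4$.\\

{\sl The Exchange Diagram}. The cubic vertex is $\frac43h_2z^2w^3$, so on the free solution $M=4h_2\alpha^2z^2/R^4$. Its four-dimensional Fourier transform is $8\pi^2h_2\alpha^2(1-2\cos^2\vartheta)/p^2$, where $\cos\vartheta=p_z/p$. The diagram equals $\frac Z2\int M\,(\partial_z^2D*M)$. Per unit of $\ln p$ this is
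\beq
-\frac Z2\,(8\pi^2h_2\alpha^2)^2\,\frac{2\pi^2}{(2\pi)^4}\,\bigl\langle\cos^2\vartheta\,(1-2\cos^2\vartheta)^2\bigr\rangle
=-\frac{h_2^2\alpha^4}{16\gamma_2}\,,
\eeq
since the angular average is $\frac1{16}$. It contributes $-\frac32h_2^2\gamma_2^3$ to $\gamma_4$. Together, the contact and exchange diagrams reproduce (\ref{g3}) and (\ref{g4}) at $c=1$.

\end{document}
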